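# Observational equivalence of call-by-value normal forms is undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Böhm's theorem makes observational equivalence of normal forms decidable in the call-by-name λ-calculus. We prove that in the pure untyped call-by-value λ-calculus it is $\Pi^0_1$-complete, for the normal forms that underlie call-by-value Böhm trees. Hardness holds for two closed normal forms that differ by the contraction of one $I$-redex. Kerinec, Manzonetto and Pagani asked for a characterization of the $I$-redexes that can be safely contracted, as a route to full abstraction. No recursively enumerable characterization exists.

## 1. Introduction

Values are variables and abstractions. For closed $M$, write $M{\Downarrow}$ if call-by-value evaluation of $M$ terminates, and $M{\Uparrow}$ otherwise. Write $M\le N$ if every closing context that converges on $M$ converges on $N$. The induced equivalence $\equiv$ is Plotkin's observational equivalence [14].

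A stuck $\beta_v$-redex can hide an arbitrary computation. The σ-rules of Carraro and Guerrieri [3] remove this defect. Throughout, *normal form* means normal for $\beta_v$ and σ. By [6], the normal forms are the terms $G$ of the grammar
$$G::=H\mid(\lambda x.G)(yHG_1\cdots G_k),\qquad H::=x\mid\lambda x.G\mid xHG_1\cdots G_k\qquad(k\ge0).$$
They are exactly the finite, ⊥-free call-by-value Böhm trees.

**Previous results.**

- In call-by-name, β-normal forms are observationally equivalent iff they are η-convertible [2]. Paolini [12] proved a call-by-value separation theorem for terms with no β-redex at all.
- Equality of call-by-value Böhm trees is sound but incomplete for $\equiv$ [6]. So are the normal form bisimilarities of Lassen [9] and of Accattoli, Lancelot and Faggian [1]. Koutavas, Lin and Tzevelekos [7] give a complete bisimilarity for call-by-value PCF.
- Fully abstract models of the untyped calculus exist [4, 8].
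- Observational equivalence is decidable for unary PCF [10, 15] and undecidable for PCF with booleans [11]. The pure calculus has no primitive booleans, and Laird [8] obtains its model by reduction to the decidable, unary case.

An *$I$-redex* is a term $(\lambda x.M)N$ with $x$ free in $M$. The conclusion of [6] calls the characterization of the safely contractible $I$-redexes "a crucial open problem that can lead to full abstraction". To my knowledge, it was not known whether $\equiv$ is decidable on normal forms.

**Theorem 1.** *Observational equivalence of normal forms is $\Pi^0_1$-complete. From a Turing machine $\mathcal M$ one can compute a one-hole context $\mathcal E$ such that*
$$\mathcal E[(\lambda x.\lambda z.x)(yy)]\qquad\text{and}\qquad\mathcal E[\lambda z.yy]$$
*are closed normal forms, and they are equivalent iff $\mathcal M$ does not halt on empty input.*

**Corollary 2.**

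1. *The $I$-redex occurrences in normal forms whose contraction preserves $\equiv$ are not recursively enumerable.*
2. *No sound, recursively enumerable proof system proves all equivalences between normal forms.*
3. *No fully abstract notion of Böhm tree computably assigns finite trees to normal forms.*

Each item holds because a $\Pi^0_1$-hard set is not recursively enumerable. Characterizations that compare infinitely many approximations, even for normal forms, are not excluded.

**Idea of the proof.** A normal form cannot iterate, so the separating context must compute while the normal form checks its work. Values are approximated by finite sets $V_0\subset V_1\subset\cdots$. We show that a normal form able to quantify over $V_n$ can force the context to enumerate all relations on $V_n$, and so can quantify over $V_{n+1}$. After eleven such steps it can check that the context has supplied a correct quantifier for $V_{n+1}$ *as a value*. The same finite piece of syntax then uses that value to check the next one. The context may stop this process only when $\mathcal M$ has halted. It must stop, since a separating context can be taken to have finite rank.

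## 2. Finite ranks

We identify equivalent closed values, and identify a convergent closed term with its value. We write "let $x=M$ in $N$" for $(\lambda x.N)M$, and $M;N$ when $x$ is unused. Let $\Omega$ be a closed divergent term, and put
$$0=\lambda\_.\Omega,\qquad 1=\lambda\_.0,\qquad\Sigma=\{0,1\},\qquad\langle M\rangle=\lambda\_.(M;0),$$
$$\pi_0=\lambda v.0,\qquad\pi_{n+1}=\lambda v.\lambda b.\,\pi_n(v(\pi_nb)).$$
For closed $M$, the thunk $\langle M\rangle$ is $1$ if $M{\Downarrow}$ and $0$ otherwise.

We use three published results.

- **Context lemma** [4, 13]. For closed terms, $M\le N$ iff $M\vec b{\Downarrow}$ implies $N\vec b{\Downarrow}$ for every finite sequence $\vec b$ of closed values. Open terms are compared through their instances by closed values.
- **Continuity.** Scott's model $D\cong[D\to D_\bot]$ is adequate [4], and the $\pi_n$ denote its canonical projections. Hence $\pi_na\le\pi_{n+1}a\le a$ and $\pi_n(\pi_ma)\equiv\pi_{\min(m,n)}a$. Moreover, $M[a/x]{\Downarrow}$ implies $M[\pi_na/x]{\Downarrow}$ for all large $n$.
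- **Fagin's theorem** [5]. Every NP property of finite structures is definable, effectively, in existential second-order logic.

The least value is $0$. There is a greatest value $\top$, with $\top b\equiv\top$. Put $N_0=0$ and $N_{k+1}=\lambda\_.N_k$. Writing $b^k$ for $k$ successive arguments $b$,
$$N_k\le M\iff M0^k{\Downarrow},\qquad M\le N_k\iff M\top^{k+1}{\Uparrow}.$$

Let $V_n$ be the image of $\pi_n$. Then $V_0=\{0\}$, $V_1=\Sigma$, $V_n\subseteq V_{n+1}$, and $N_k\in V_n$ iff $k\le n$. An element $e\in V_{n+1}$ satisfies $eb\equiv\pi_n(e(\pi_nb))$. It is therefore determined by its *graph* $\{(b,c)\in V_n^2:eb\equiv c\}$. So each $V_n$ is finite and closed under convergent application.

An *$n$-test* is a sequence $b_1,\dots,b_j$ with $0\le j\le n$ and $b_l\in V_{n-l}$. A closed term $M$ *passes* it if $M\vec b{\Downarrow}$. The terms $M$ and $\pi_nM$ pass the same $n$-tests, and these tests determine the order on $V_n$.

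Put $u_0=0$ and $u_{n+1}=\lambda b.(b\,u_{n-1}\cdots u_0;\,u_n)$. Call $M$ *$n$-total* if $Mu_{n-1}\cdots u_0{\Downarrow}$. By induction, $u_n\in V_n$, and $M$ is $n$-total iff $u_n\le M$. An $(n+1)$-total term applied to an $n$-total term is $n$-total.

### 2.1 A logical relation

The following is an untyped form of the ternary relation that expresses stability; compare [16]. If $S$ is a ternary relation on closed values, a triple of closed *terms* is said to be in $S$ if, whenever the first two converge, the third converges and the three values are in $S$.

**Lemma 3.** *There is a ternary relation $R$ on closed values such that:*

- **(R1)** *$\vec a\in R$ iff $(a_1b_1,a_2b_2,a_3b_3)\in R$ for all $\vec b\in R$.*
- **(R2)** *$R$ is downward closed in its first two coordinates and upward closed in the third.*
- **(R3)** *Substituting related triples for the free variables of any term gives a related triple.*

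*Proof.* Let $R_0=V_0^3$. Let $R_{n+1}$ consist of the $\vec a\in V_{n+1}^3$ such that $(a_ib_i)_i\in R_n$ for all $\vec b\in R_n$. A simultaneous induction, using $eb\equiv e(\pi_nb)$ for $e\in V_{n+1}$, gives $R_n\subseteq R_{n+1}$ and $\pi_nR_{n+1}\subseteq R_n$. Put
$$R=\{\vec a:\pi_n\vec a\in R_n\text{ for all }n\}.$$
Then $R\cap V_n^3=R_n$.

For the "if" part of (R1), restrict to $\vec b\in R_n$. For "only if", fix $m$. There are finitely many $m$-tests, so for large $n$ continuity gives
$$\pi_m(a_ib_i)\equiv\pi_m\big((\pi_{n+1}a_i)(\pi_nb_i)\big)\qquad(i=1,2,3).$$
The right-hand triple is in $R_m$. Property (R2) holds for each $R_n$ by induction. Property (R3) follows from (R1) by induction on the term. ∎

Every triple with $0$ in its first or second place is related. On $\Sigma$, the only unrelated triple is $(1,1,0)$. By induction on $j$,
$$(a,N_j,N_j)\in R\quad\text{and}\quad(N_j,a,N_j)\in R\qquad\text{for all }a.\tag{1}$$
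Applying a related triple $j$ times to $(\top,0,0)$ gives
$$(M_1,M_2,M_3)\in R,\quad M_1\top^j{\Downarrow},\quad N_j\le M_2\quad\Longrightarrow\quad N_j\le M_3.\tag{2}$$

### 2.2 Definability

The next proof adapts Laird's method of definable retractions [8].

**Lemma 4.**

(a) *A partial map $g$ on $V_n$ is the graph of an element of $V_{n+1}$ iff it preserves $R$, with "undefined" read as divergence.*

(b) *Every $e\in V_n$ has an* $n$-relaxation: *a closed value $\hat e$ such that $\hat e\,0\equiv e$ and $\hat e\,1$ is an $n$-total element of $V_n$.*

*Proof.* Put $\mathrm{id}=\lambda t.(t0;0)$ and $\Theta=\{0,\mathrm{id},1\}$, so that $0\le\mathrm{id}\le1$. Through $t\mapsto\langle zt\rangle$, the elements $z\in\Theta$ represent the three monotone maps $\Sigma\to\Sigma$.

*Step 1.* Let $P$ be a finite product of copies of $\Theta$ and $\Sigma$. We construct finitely many *probes* $p_j(t)\in P$, with entries among $\mathrm{id},1,t$, and a term $\mathrm{Rec}(\vec z,\vec x)$ with two properties:

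- If $F:P\to\Sigma$ preserves $R$ and $z_j\in\Theta$ represents $t\mapsto F(p_j(t))$, then $\langle\mathrm{Rec}(\vec z,\vec x)\rangle\equiv F(\vec x)$.
- For $z_j\in\Theta$ and $\vec x\in P$, Rec converges if none of its arguments is $0$.

Such an $F$ is monotone, by (R2) and (R3). If $P=\Sigma^l$, it preserves binary meets, since $(a,b,\min(a,b))\in R$ on $\Sigma$. Take the constant probe $(1,\dots,1)$, the $l$ probes $(1,\dots,t,\dots,1)$, and
$$\mathrm{Rec}=z_01;\,z_1x_1;\dots;z_lx_l.$$

If $P=\Theta\times P'$, then
$$F(x,w)=F(\langle x\,F(\mathrm{id},w)\rangle,w).$$
This is immediate for $x=0,1$, and follows from monotonicity for $x=\mathrm{id}$. The right-hand side uses only $F(\mathrm{id},-)$ and the restriction of $F$ to $\Sigma\times P'$. Both have fewer factors $\Theta$. Combine their probes, and compose their terms Rec according to this equation.

*Step 2.* By induction on $n$ we construct a tuple of terms $\mathrm{enc}_n(v)$ and a term $\mathrm{dec}_n(\vec z)$ such that:

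- $\mathrm{enc}_n$ maps closed values into a power of $\Theta$, and $\mathrm{dec}_n$ maps that power into $V_n$;
- $\mathrm{dec}_n(\mathrm{enc}_nv)\equiv\pi_nv$;
- $\mathrm{enc}_n$ sends $n$-total values to tuples without $0$, and $\mathrm{dec}_n$ sends tuples without $0$ to $n$-total values.

For $n=0$ use the empty tuple and $\mathrm{dec}_0=0$. For $1\le j\le n$, the map
$$F_j^v(\vec x_1,\dots,\vec x_j)=\langle v\,\mathrm{dec}_{n-1}(\vec x_1)\cdots\mathrm{dec}_{n-j}(\vec x_j)\rangle$$
preserves $R$ by (R3). Step 1 gives probes and a term $\mathrm{Rec}_j$ for its domain. Let $\mathrm{enc}_n(v)$ list the terms $\lambda t.\,F_j^v(p(\langle t0\rangle))\,0$, for all $j$ and all the corresponding probes $p$. Put
$$\mathrm{dec}_n(\vec z)=\lambda b_1.(S_1;\lambda b_2.(S_2;\cdots\lambda b_n.(S_n;0)\cdots)),$$
where $S_j=\mathrm{Rec}_j(\vec z,\mathrm{enc}_{n-1}b_1,\dots,\mathrm{enc}_{n-j}b_j)$.

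Since $\mathrm{enc}_mb$ depends only on $\pi_mb$, this value lies in $V_n$. By Step 1, $\mathrm{dec}_n(\mathrm{enc}_nv)$ passes the same $n$-tests as $v$. The totality claims follow by induction, because no $p(1)$ contains $0$ and Rec converges on arguments without $0$.

*Step 3.* In (a), necessity is (R3). Conversely, let $g$ be a partial map on $V_{n-1}$ that preserves $R$. In $F^v_j$, replace $v\,\mathrm{dec}_{n-1}(\vec x_1)$ by $g(\mathrm{dec}_{n-1}(\vec x_1))$. The resulting maps still preserve $R$. Applying $\mathrm{dec}_n$ to their probe values gives an element of $V_n$ with graph $g$.

For (b), take $\hat e=\lambda r.\mathrm{dec}_n(\vec z)$, where $\vec z$ is $\mathrm{enc}_n(e)$ with every entry $0$ replaced by $r$. ∎

### 2.3 Determining a value from a projection

A projection of a value does not in general bound that value from above. With a totality hypothesis it does.

**Lemma 5.** *If $(M_1,M_2,M_3)\in R$, $M_2$ is $(m+1)$-total, and $\pi_{m+1}M_3\equiv e\in V_m$, then $M_1\le e$.*

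*In particular, for a term $Y[r]$, if $Y[1]$ is $(m+1)$-total and $\pi_{m+1}Y[0]\equiv e\in V_m$, then $Y[0]\equiv e$.*

*Proof.* Put $\kappa_0=\lambda v.\top$ and $\kappa_{n+1}=\lambda v.\lambda b.\kappa_n(v(\kappa_nb))$. Induction gives $v\le\kappa_nv$ and
$$\kappa_{n+1}(\pi_nv)\equiv\pi_nv\equiv\pi_n(\kappa_{n+1}v).$$
We prove two statements simultaneously:

- $(A_n)$ If $(x,y,z)\in R$ and $y$ is $n$-total, then $\kappa_nx\le\kappa_n(\pi_nz)$.
- $(B_n)$ For every $b$, the triple $(\kappa_nb,\,u_n,\,\pi_n(\kappa_nb))$ is in $R$.

Both are trivial for $n=0$.

For $(A_{n+1})$, apply $(x,y,z)$ to the triple in $(B_n)$. As $yu_n$ is $n$-total, $(A_n)$ gives
$$\kappa_n(x(\kappa_nb))\le\kappa_n(\pi_n(z(\pi_n(\kappa_nb)))).$$
This is the required inequality at the argument $b$.

For $(B_{n+1})$, apply its triple to $(x,y,z)\in R$ and suppose that the first two results converge. Then $y$ is $n$-total. The three results are $\kappa_nw$, $u_n$ and $\pi_n(\kappa_nw')$, where $w=b(\kappa_nx)$ and $w'=b(\kappa_n(\pi_nz))$. By $(A_n)$ we have $w\le w'$. Now use $(B_n)$ and (R2).

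Finally, $(A_{m+1})$ gives $M_1\le\kappa_{m+1}M_1\le\kappa_{m+1}e\equiv e$. For the last claim use the triple $(Y[0],Y[1],Y[0])$. ∎

### 2.4 Readable families

A term $Y[t]$ *switches* if $Y[1]{\Downarrow}$ and $Y[0]{\Uparrow}$. The *nest* of $Y_1,\dots,Y_m$ is $Y_1[\langle Y_2[\cdots\langle Y_m[t]\rangle\cdots]\rangle]$, and the empty nest is $t0$. Nesting composes monotone maps on $\Sigma$. Hence a nest switches iff all its members switch.

A finite family of tuples of closed values $(\vec a_l)$ is *readable* if, for any closed values $y_l$, there is a closed value $F$ with $F\vec a_l\equiv y_l$ for all $l$.

**Lemma 6.** *Suppose that for all $l\ne m$ there is a term $Y_{lm}(\vec x,t)$ that converges at $t=1$ on every member of the family, and at $t=0$ diverges on $\vec a_l$ and converges on $\vec a_m$. Then the family is readable.*

*Proof.* Let the *guard* $\gamma_l$ be the nest of the $Y_{lm}$ for $m\ne l$. For $t\in\Sigma$, the term $\gamma_l(\vec a_m,t)$ converges iff $l\ne m$ or $t=1$. Use a fixed-point combinator to obtain $S$ with
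$$S\vec xz_1\cdots z_d\equiv\lambda b.\big(\gamma_1(\vec x,\langle z_10b\rangle);\dots;\gamma_d(\vec x,\langle z_d0b\rangle);\ S\vec x(\lambda\_.z_10b)\cdots(\lambda\_.z_d0b)\big).$$
Put $F=\lambda\vec x.S\vec x(\lambda\_.y_1)\cdots(\lambda\_.y_d)$. By induction on the length of $\vec b$, we have $F\vec a_l\vec b{\Downarrow}$ iff $y_l\vec b{\Downarrow}$. ∎

Below, Seq denotes a finite sequence of terms joined by semicolons.

**Lemma 7.** *There are readable families of* standard keys *$(\mathrm{sk}_n(e))_{e\in V_n}$ in $V_{n+6}$, with $\mathrm{sk}_0(0)=0$ and*
$$\mathrm{sk}_{n+1}(e)=\lambda v_1v_2v_3v_4tt'.\Big(\operatorname*{Seq}_{b,c\in V_n}\delta_{bc}(\pi_{n+1}v_1,\dots,\pi_{n+1}v_4,\langle t_{bc}0\rangle);\,0\Big).$$
*Here $t_{bc}$ is $t$ if $eb\equiv c$, and $t'$ otherwise. The terms $\delta_{bc}$ do not depend on $e$, and $\delta_{bc}(\vec v,1){\Downarrow}$ whenever all the $v_i$ are $(n+1)$-total.*

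*Proof.* Put $d=|V_n|$. There are at least $d$ elements of $V_{n+1}$ that are $(n+1)$-total. For $n=0$ take $1$. For $n\ge1$ and $e\in V_n$, take $\pi_{n+1}(\lambda b.\hat e\langle bu_{n-1}\cdots u_0\rangle)$, which maps $0$ to $e$.

List $d$ such elements as $w_1,\dots,w_d$, along a linear extension of $\le$. The pairs $(w_l,w_{d+1-l})$ are pairwise incomparable. Concatenating two such pairs gives $d^2$ pairwise incomparable quadruples $\vec w_{bc}$.

Given two distinct quadruples, some $(n+1)$-test $b_1,\dots,b_j$ is failed by a coordinate $i$ of the first and passed by coordinate $i$ of the second. Let $\hat b_l$ be an $(n+1-l)$-relaxation of $b_l$. The term $v_i(\hat b_1t)\cdots(\hat b_jt)$ separates the quadruples as in Lemma 6. It converges at $t=1$ for every $(n+1)$-total $v_i$. Let $\delta_{bc}$ be the resulting guards.

The displayed keys lie in $V_{n+7}$. For $t,t'\in\Sigma$, the term $\mathrm{sk}_{n+1}(e)\vec w_{bc}tt'$ converges iff $t_{bc}=1$. So the terms $x\vec w_{bc}t1$ and $x\vec w_{bc}1t$ separate the keys as in Lemma 6. ∎

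## 3. Verifiers

A *call* is a term $xF_1\cdots F_k$ with $k\ge1$. *Flat terms* are given by
$$F::=x\mid0\mid\lambda x.F\mid xF_1\cdots F_k\mid F;F\mid\text{let }x=yF_1\cdots F_k\text{ in }F\qquad(k\ge1).$$
They are closed under substituting flat values for variables that never head a call. Section 7 converts them into normal forms.

A *verifier* is a flat term $\varphi(h,r)$ in which $r$ never heads a call. Its other free variables are *parameters*. Once these are assigned closed values, a closed value $h$, called a *hint*, *proves* $\varphi$ if $\varphi(h,r)$ switches in $r$. Write $\Vdash\varphi$ if some hint proves $\varphi$. Hints and parameter values need not be flat.

If $M$ is a call, $\varphi(M,r)$ abbreviates "let $h'=M$ in $\varphi(h',r)$". Let $h_L=h(\lambda xy.x)$ and $h_R=h(\lambda xy.y)$. For flat $Y[r]$ not containing $h$, and with $r$ heading no call, define:

| Verifier | Definition | Provable iff |
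|---|---|---|
| $\mathrm{Conv}(Y)$ | $Y[0];\,hr$ | $Y[0]{\Downarrow}$ |
| $\mathrm{Div}(Y)$ | $Y[r]$ | $Y$ switches |
| $\varphi\wedge\psi$ | $\varphi(h_L,\langle\psi(h_R,r)\rangle)$ | $\Vdash\varphi$ and $\Vdash\psi$ |
| $\varphi\vee\psi$ | $h_L\langle\varphi(h_R,r)\rangle\langle\psi(h_R,r)\rangle$ | $\Vdash\varphi$ or $\Vdash\psi$ |
| $\mathsf{some}\ x.\varphi$ | let $x=h_L$ in $\varphi(h_R,r)$ | $\Vdash\varphi$ for some closed value $x$ |

The last column follows from the remark on nests, together with the observation that a disjunction can switch only if one of its two thunks changes. In the converse direction, use id as the hint for Conv and Church pairs for the last three constructs. For $\vee$, the left component is $\lambda tt'.t0$ or $\lambda tt'.t'0$. These compound hints depend only on the component hints and the choices made, and not on the verifiers.

Put $\mathrm{true}=\mathrm{Conv}(0)$ and $\mathrm{false}=\mathrm{Div}(0)$.

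A closed term $B$ is *true* if $B10{\Downarrow}$ and $B01{\Uparrow}$. It is *false* if $B01{\Downarrow}$ and $B10{\Uparrow}$. The verifier $\mathrm{Conv}(B10)\wedge\mathrm{Div}(Br1)$ expresses that $B$ is true, and falsity is symmetric. For $t,t'\in\Sigma$, a true $B$ has $Btt'{\Downarrow}$ iff $t=1$, and a false $B$ has $Btt'{\Downarrow}$ iff $t'=1$.

### Loops

Let $L$ be a verifier with distinguished parameters $\vec x$. Let $C(\vec x)$ and $W(\vec x,t)$ be flat terms in which $t$ heads no call, and let $Q$ be a further parameter. Define
$$\begin{aligned}
[M]&=\lambda\vec xht.\,(M[\langle t0\rangle/r];0),\\
\mathrm{Test}(W)&=Q\,[L(h,1);W(\vec x,r)]\,0,\\
\mathrm{Loop}(Q,L,C,W_0)&=\mathrm{Conv}(Q[C;L]1)\wedge\mathrm{Conv}(\mathrm{Test}(W_0))\wedge\mathrm{Div}(Q[L]r).
\end{aligned}$$
Informally, $Q$ presents items to the body $L$. A convergent test demands an item of a specified kind, and $C$ turns items into new demands. Part (a) below holds for *every* $Q$, including one that inspects the body it receives.

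**Lemma 8.**

(a) *Suppose $\Vdash\mathrm{Loop}(Q,L,C,W_0)$ and $\mathrm{Test}(W){\Downarrow}$. Then there are componentwise $R$-related tuples $\vec x_1,\vec x_2,\vec x_3$ with*
$$\Vdash L(\vec x_i)\ \ (i=1,2,3),\qquad C(\vec x_1){\Downarrow},\qquad W(\vec x_2,0){\Downarrow}.$$

(b) *Suppose $h_l$ proves $L(\vec a_l)$ for $1\le l\le d$, and let*
$$Q=\lambda Bt.\,B\vec a_1h_1\langle\cdots\langle B\vec a_dh_dt\rangle\cdots\rangle.$$
*Then $Q[L]r$ switches. If every $C(\vec a_l)$ converges, so does $Q[C;L]1$. If for some $j$ we have $W(\vec a_j,0){\Downarrow}$ and $W(\vec a_l,1){\Downarrow}$ for all $l<j$, then $\mathrm{Test}(W){\Downarrow}$.*

*Proof.* (a) The terms $Q[C;L]1$ and $\mathrm{Test}(W)$ converge, while $Q[L]0$ diverges. Since $(1,0,0)\in R$, the three bracketed bodies are unrelated, by (R3). By (R1) there are related $\vec x_i$, related $h_i$ and related $r_i\in\Sigma$ at which the first two bodies converge and the third diverges.

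Write $L_i[r]$ for $L$ at $\vec x_i,h_i,r$. Both $L_1[1]$ and $L_2[1]$ converge, so $L_3[1]$ does. Hence $r_3=0$ and $L_3[0]{\Uparrow}$. The triples $(0,1,0)$ and $(1,0,0)$ now give $L_1[0]{\Uparrow}$ and $L_2[0]{\Uparrow}$. Thus all three $L_i$ switch, and $r_1=1$. As $(1,1,0)\notin R$, we have $r_2=0$.

(b) Evaluate the nest from the inside out. For the test, start at position $j$. ∎

## 4. Quantifying over $V_n$

An *interface* consists of the following syntax, possibly with parameters:

- a flat term $\mathrm{pr}(x)$;
- operators $\forall i$ and $\exists i$ on verifiers, binding a pair of variables $i=(k_i,X_i)$;
- verifiers $\mathrm{App}(i,j,l)$ and $\mathrm{NApp}(i,j,l)$;
- a verifier $\mathrm{Is}(i,Y)$ for every flat call $Y[r]$ in which $r$ heads no call.

For a call $M$, $\mathrm{pr}(M)$ means "let $x=M$ in $\mathrm{pr}(x)$". The variables $k_i$ will never head a call. The variables $X_i$ will do so only in interfaces whose quantifiers instantiate them by variables. All substitutions below therefore preserve flatness. In all our interfaces, $\forall i.\varphi$ places instances of $\varphi$ in a fixed context, so it is monotone in $\varphi$.

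An interface, with values for its parameters, is **sound at level $n$** if each $e\in V_n$ has a closed value $\mathrm{key}(e)$ and a set of *names*, which are pairs with first component $\mathrm{key}(e)$, such that:

- **(S1)** $\mathrm{pr}(a)\equiv\pi_na$ for every closed value $a$.
- **(S2)** If $\Vdash\forall i.\varphi$, then every $e\in V_n$ has a name $\nu$ with $\Vdash\varphi(\nu)$. If $\Vdash\exists i.\varphi$, then some $e$ has such a name.
- **(S3)** At names of $a,b,c$, provability of App implies $ab\equiv c$, and provability of NApp implies $ab\not\equiv c$.
- **(S4)** If $\nu$ names $e$ and $\Vdash\mathrm{Is}(\nu,Y)$, then $\pi_nY[0]\equiv e$.

It is **complete at level $n$** if, in addition, $\mathrm{key}=\mathrm{sk}_n$ and there are distinguished names $\nu_e$ such that:

- **(C1)** For every family $(h_e)$ there is one hint that proves $\forall i.\varphi$ for *all* $\varphi$ such that each $h_e$ proves $\varphi(\nu_e)$.
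- **(C2)** If $\Vdash\varphi(\nu_e)$ for some $e$, then $\Vdash\exists i.\varphi$.
- **(C3)** At distinguished names, the converses in (S3) hold. The converse of (S4) holds there whenever $Y[1]$ is $n$-total.

There is a complete interface $\mathcal I_0$ at level $0$. Both quantifiers substitute $(0,0)$ for $i$, and we take $\mathrm{pr}(x)=0$, App = false, NApp = true and $\mathrm{Is}(i,Y)=\mathrm{Conv}(Y)$.

### 4.1 NP properties

A closed value $X$ *represents* $s\subseteq V_n^d$ if $X\,\mathrm{key}(e_1)\cdots\mathrm{key}(e_d)$ is true for $\vec e\in s$ and false otherwise. Write $X(\vec\imath)$ and $\neg X(\vec\imath)$ for the verifiers saying that $Xk_{i_1}\cdots k_{i_d}$ is true, respectively false. Put
$$\mathrm{Rel}(X)=\forall\vec\imath.\,\big(X(\vec\imath)\vee\neg X(\vec\imath)\big).$$
For a sound interface, $\Vdash\mathrm{Rel}(X)$ implies that $X$ represents a relation. For a complete interface, every relation $s$ has a representative $X_s$, by readability.

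Regard $V_n$ as a finite structure with the relation $ab\equiv c$.

**Lemma 9.** *Let $P$ be an NP property of the structures $V_n$ expanded by relations $\vec s$ and elements $\vec e$. From an interface and an algorithm for $P$ one can compute a verifier $\ulcorner P\urcorner$, independent of $n$. Evaluate it at representatives of $\vec s$ and names of $\vec e$.*

*If the interface is sound at level $n$, provability implies $P$. If it is complete and the names are distinguished, the converse holds.*

*Proof.* Take Fagin's formula for $P$. Eliminate equality, using the fact that elements are equal iff they agree on all arguments. Push negations to the atoms. Translate literals, connectives and first-order quantifiers by the constructs above. Translate an existential relation quantifier by $\mathsf{some}\ X.(\mathrm{Rel}(X)\wedge\cdots)$. Both claims follow by induction on the formula. ∎

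The table of $V_n$ determines the following in polynomial time. For $1\le k\le n$, the set $V_{k-1}$ consists of the results of applying elements of $V_k$. This gives $n$ and all the lower ranks. The order, the projections, $R\cap V_n^3$, and the elements $N_k$ and $u_k$ for $k\le n$ are then computed by recursion on rank.

By Lemma 4(a), the property $\mathrm{Graph}(s)$, "$s$ is the graph of an element of $V_{n+1}$", is therefore decidable in polynomial time.

### 4.2 Quantifying over relations

**Lemma 10.** *From an interface one can construct an operator $\mathbb AX.\varphi$, monotone in $\varphi$, with these properties.*

(a) *If the interface is sound at level $n$ and $\Vdash\mathbb AX.\varphi$, then every $s\subseteq V_n^2$ has a representative $X$ with $\Vdash\varphi(X)$.*

(b) *If it is complete, then for every family $(h_s)$ there is one hint that proves $\mathbb AX.\varphi$ for all $\varphi$ such that each $h_s$ proves $\varphi(X_s)$.*

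*Proof.* We use parameters $h_0,E,Q$. Put $U=\forall i.\mathrm{true}$ and
$$\mathrm{All}\ i.M=(\forall i.\mathrm{Conv}(M))(h_0,1).$$
Suppose $h_0$ proves $U$. Since $\mathrm{Conv}(M)\le\mathrm{true}$, the term $(\forall i.\mathrm{Conv}(M))(h_0,0)$ diverges. By (S2),
$$(\mathrm{All}\ i.M){\Downarrow}\quad\Longrightarrow\quad M\text{ converges at some name of each }e\in V_n.\tag{3}$$

Put $L=\mathrm{Rel}(X)\wedge\varphi$, with loop variable $X$. With
$$\mathrm{yes}=\langle X'k_ik_j1t\rangle,\qquad\mathrm{no}=\langle X'k_ik_jt1\rangle,$$
define
$$\begin{aligned}
W_\varnothing(X',t)&=\mathrm{All}\ i,j.\ X'k_ik_jt1,\\
W_{X,i',j'}(X',t)&=\mathrm{All}\ i,j.\ Xk_ik_j\,\mathrm{yes}\,\langle Ek_{i'}k_{j'}k_ik_j\,\mathrm{yes}\,\mathrm{no}\rangle,\\
C(X)&=\mathrm{All}\ i',j'.\ \mathrm{Test}(W_{X,i',j'}).
\end{aligned}$$
Inside Test the loop variable is renamed $X'$. The definition is not circular, because Test mentions $L$ but not $C$.

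Let $\mathrm{Eq}(E)$ verify, using Rel and Lemma 9, that $E$ represents equality of pairs. Set
$$\mathbb AX.\varphi=\mathsf{some}\ h_0,E,Q.\ \big(\mathrm{Div}(U(h_0,r))\wedge\mathrm{Eq}(E)\wedge\mathrm{Loop}(Q,L,C,W_\varnothing)\big).$$

(a) Say that $W$ *detects* $s$ if, whenever $X'$ represents some relation and $W(X',0){\Downarrow}$, that relation is $s$. By (3), $W_\varnothing$ detects $\varnothing$. Also by (3), if $X$ represents $s$ and $i',j'$ name $b,c$, then $W_{X,i',j'}$ detects $s\cup\{(b,c)\}$.

Suppose $W$ detects $s$ and $\mathrm{Test}(W){\Downarrow}$. Lemma 8(a) gives related $X_1,X_2,X_3$, each satisfying $\varphi$ and representing a relation. The relation of $X_2$ is $s$.

The three relations coincide. To see this, apply the $X_i$ to a fixed pair of keys, obtaining related booleans $B_i$. Suppose $B_3$ is true, so that $B_301{\Uparrow}$. Both $B_111$ and $B_211$ converge. The triples $(0,1,0)$ and $(1,0,0)$ then give $B_101{\Uparrow}$ and $B_201{\Uparrow}$. So $B_1$ and $B_2$ are true. The case where $B_3$ is false is symmetric.

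Thus $X_1$ represents $s$. Since $C(X_1){\Downarrow}$, (3) provides, for every $(b,c)$, a convergent test that detects $s\cup\{(b,c)\}$. Induction on $|s|$ proves (a).

(b) Take for $h_0$ the hint given by (C1) for the constant family id. It proves $U$, and $\mathrm{All}\ i.M$ converges whenever every $M(\nu_e)$ does. Take $E$ by readability. Let $Q$ list all the $X_s$, with their hints for $L$, as in Lemma 8(b).

Each $W$ that occurs is built to detect some $s$. It converges at $(X_s,0)$ and at every $(X_{s'},1)$. So all tests converge, every $C(X_s)$ converges, and Lemma 8(b) applies. None of the hints chosen depends on $\varphi$. ∎

### 4.3 Raising the level

**Proposition 11.** *From an interface $\mathcal I$ one can construct an interface $\mathcal I^+$ with one new parameter $\beta$. If $\mathcal I$ is sound at level $n$, then $\mathcal I^+$ is sound at level $n+1$ for every $\beta$. If $\mathcal I$ is complete, then $\mathcal I^+$ is complete for some $\beta$. The construction does not depend on $n$.*

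*Proof.* **Projection and names.** Put $\mathrm{pr}^+(x)=\lambda b.\mathrm{pr}(x\,\mathrm{pr}(b))$.

Define $\mathrm{key}^+(e)$ by the formula of Lemma 7, replacing $\delta_{bc}(\vec v,t)$ by $\beta\,\mathrm{key}(b)\,\mathrm{key}(c)\,\vec v\,t$. A name of $e\in V_{n+1}$ is a pair $(\mathrm{key}^+(e),X)$ where $X$ represents the graph of $e$.

In the complete case, readability gives a $\beta$ with $\beta\,\mathrm{sk}_n(b)\,\mathrm{sk}_n(c)\equiv\lambda\vec vt.\delta_{bc}(\vec v,t)$. Then $\mathrm{key}^+=\mathrm{sk}_{n+1}$. The distinguished names use the representatives $X_s$.

**Application.** From the graphs of $a,b,c\in V_{n+1}$ one can compute $\pi_nb$, then $ab\equiv a(\pi_nb)$, and compare the result with $c$, all in polynomial time. Lemma 9 gives $\mathrm{App}^+$ and $\mathrm{NApp}^+$.

**Identification.** The verifier $\mathrm{Is}^+$ uses only the second component $X$ of a name. With $Z[r]=Y[r]\,\mathrm{pr}(br)$, put
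$$\begin{aligned}
\mathrm{Is}^+(X,Y)=\mathrm{Conv}(Y)\wedge\forall i.\,\mathsf{some}\ b.\Big(\mathrm{Is}(i,br)\wedge\big[\,&((\forall j.\neg X(i,j))\wedge\mathrm{Div}(Z))\\
&\vee\ \exists j.(X(i,j)\wedge\mathrm{Is}(j,Z))\,\big]\Big).
\end{aligned}$$
If this is provable and $X$ represents the graph of $e$, then $\pi_{n+1}Y[0]$ agrees with $e$ on every argument in $V_n$. This is (S4).

For the converse, let $b$ be an $n$-relaxation of the element named by $i$. If $Y[1]$ is $(n+1)$-total, then $Z[1]$ is $n$-total. So the appropriate disjunct is provable.

**Quantifying over values.** Put
$$\forall^\circ v.\varphi=\mathbb AX'.\Big(\ulcorner\neg\mathrm{Graph}\urcorner(X')\vee\mathsf{some}\ v.\big(\mathrm{Is}^+(X',vr)\wedge\varphi\big)\Big).$$
If this is provable, then every $e\in V_{n+1}$ equals $\pi_{n+1}(v0)$ for some $v$ with $\Vdash\varphi(v)$. In the complete case, it suffices to prove $\varphi$ at an $(n+1)$-relaxation of each $e$.

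**Checking a key.** Put
$$\mathrm{wrap}(k)=\lambda v_1v_2v_3v_4tt'.\big(k\,\mathrm{pr}^+(v_1)\cdots\mathrm{pr}^+(v_4)\langle t0\rangle\langle t'0\rangle;0\big).$$
Write $\bar v_l=\mathrm{pr}^+(v_lr)$, $\bar0=r$ and $\bar1=1$. For $\varepsilon,\varepsilon'\in\Sigma$ and $O\in\{\mathrm{Conv},\mathrm{Div}\}$, let
$$K=k\,\bar v_1\cdots\bar v_4\,\bar\varepsilon\,\bar\varepsilon',\qquad B_\varepsilon=\beta k_ik_j\bar v_1\cdots\bar v_4\,\bar\varepsilon,$$
$$S_O=(X(i,j)\wedge O(B_\varepsilon))\vee(\neg X(i,j)\wedge O(B_{\varepsilon'})).$$
Define
$$\mathrm{Key}(X,k)=\forall^\circ v_1\cdots\forall^\circ v_4.\bigwedge_{\varepsilon,\varepsilon'}\Big[(\mathrm{Conv}(K)\wedge\forall i,j.S_{\mathrm{Conv}})\vee(\mathrm{Div}(K)\wedge\exists i,j.S_{\mathrm{Div}})\Big].$$

Let $X$ represent the graph of $e$. If $\Vdash\mathrm{Key}(X,k)$, then $\mathrm{wrap}(k)$ and $\mathrm{key}^+(e)$ converge on the same arguments in $V_{n+1}^4\times\Sigma^2$. Both take six arguments, project them into this set, and return $0$ if they converge. Hence $\mathrm{wrap}(k)\equiv\mathrm{key}^+(e)$.

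In the complete case, $\mathrm{Key}(X,\mathrm{sk}_{n+1}(e))$ is provable. Indeed, at relaxations $v_l$, the terms $K$ and $B_\varepsilon$ converge for $r=1$ by Lemma 7. Any divergence at $r=0$ is therefore verified by Div.

**Quantifiers.** With $\psi=\mathsf{some}\ k.(\mathrm{Key}(X,k)\wedge\varphi(\mathrm{wrap}(k),X))$, put
$$\begin{aligned}
\forall^+i.\varphi&=\mathbb AX.\big(\ulcorner\neg\mathrm{Graph}\urcorner(X)\vee\psi\big),\\
\exists^+i.\varphi&=\mathsf{some}\ X.\big(\mathrm{Rel}(X)\wedge\ulcorner\mathrm{Graph}\urcorner(X)\wedge\psi\big).
\end{aligned}$$
Properties (S2) and (C2) follow from Lemmas 9 and 10(a) and the properties of Key. For (C1), the hints for $\ulcorner\neg\mathrm{Graph}\urcorner$ and Key do not depend on $\varphi$, so Lemma 10(b) applies. ∎

Write $\mathcal I^{+d}$ for the $d$-fold iterate, with new parameters $\vec\beta$.

## 5. Interfaces as values

Iterating Proposition 11 makes the syntax grow. We now let the context store an interface in five values.

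Fix a Turing machine $\mathcal M$. Writing $\lambda\_^{k+1}$ for $k+1$ dummy abstractions, put
$$\alpha_k=\lambda t.\lambda\_^{k+1}.(t0;0),\qquad g_k=\lambda v.(v0^{k+1};0).$$
Both lie in $V_{k+2}$. We have $\alpha_k0\equiv N_k$, $\alpha_k1\equiv N_{k+1}$, and $g_kv{\Downarrow}$ iff $N_{k+1}\le v$.

A *descriptor of level $n$* is a tuple $D=(p,q,A,J,g)\in V_{n+9}^5$ for which there are a map $\mathrm{key}:V_n\to V_{n+6}$ and an enumeration $e_1,\dots,e_d$ of $V_n$ such that:

- **(D1)** $p\equiv\pi_n$.
- **(D2)** For every closed value $B$ and $t\in\Sigma$, the term $qBt$ converges iff $B\,\mathrm{key}(e_1)\langle\cdots\langle B\,\mathrm{key}(e_d)\,t\rangle\cdots\rangle$ does.
- **(D3)** $A$ represents the relation $ab\equiv c$ on $V_n$.
- **(D4)** For every $e\in V_n$ and closed value $y$, if $J\,\mathrm{key}(e)\,y\,r$ switches, then $\pi_n(y0)\equiv e$.
- **(D5)** Either $g\equiv g_n$, or $g\equiv1$ and $\mathcal M$ halts within $n$ steps.

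Replacing $B$ or $y$ by its projection to $V_{n+8}$ changes neither side of (D2) or (D4). So these quantifiers can be restricted to $V_{n+8}$. Being a descriptor of level $n$ is therefore an NP property of five elements of $V_{n+10}$: guess the keys and the enumeration.

Treating $p,q,A,J$ as parameters, define an interface $\mathcal I(D)$ with names $(\mathrm{key}(e),0)$. Let App and NApp be $A(i,j,l)$ and $\neg A(i,j,l)$. Writing $\varphi_k$ for $\varphi$ at the name $(k,0)$, put
$$\begin{aligned}
\mathrm{pr}(x)&=px,\\
\mathrm{Is}(i,Y)&=\mathrm{Div}(Jk_i(\lambda t.Y[t])r),\\
\forall i.\varphi&=q\,(\lambda kt.\varphi_k(hk,t))\,r,\\
\exists i.\varphi&=q\,\big(\lambda kt.(h_Lk\langle\varphi_k(h_R,r)\rangle;\,t0)\big)\,1.
\end{aligned}$$

**Lemma 12.** *If $D$ is a descriptor of level $n$, then $\mathcal I(D)$ is sound at level $n$. Every $g$ allowed by (D5) belongs to a descriptor for which $\mathcal I(D)$ is complete.*

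*Proof.* For soundness, only (S2) needs an argument. If $\forall i.\varphi$ switches, so does every member of the nest in (D2). If $\exists i.\varphi$ switches, then by (D2) the thunk $\langle\varphi_k(h_R,r)\rangle$ depends on $r$ at some key $k$.

For completeness use the standard keys. Define $p$ and $q$ by (D1) and (D2), and obtain $A$ by readability. For $e\in V_n$, form the conjunction of

- $\mathrm{Conv}(y0b_1\cdots b_j)$ for each $n$-test passed by $e$, and
- $\mathrm{Div}(yr(\hat b_1r)\cdots(\hat b_jr))$ for each $n$-test failed by $e$, where $\hat b_l$ is an $(n-l)$-relaxation of $b_l$.

Let $J_e(y,r)$ be this conjunction with its standard hint from Section 3, which does not depend on $y$. If $J_e$ switches, then $\pi_n(y0)\equiv e$. The converse holds when $y1$ is $n$-total. By readability, choose $J$ with $J\,\mathrm{sk}_n(e)\equiv\lambda yr.J_e(y,r)$.

Now project $q,A,J$ to $V_{n+9}$. The stated properties are preserved: the keys lie in $V_{n+6}$, $q$ applies $B$ only to keys and thunks, and $J_e$ applies only $(n+7)$-tests to $y$. This gives (C3).

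For (C1), use readability to choose $h$ with $h\,\mathrm{sk}_n(e)\equiv h_e$. For (C2), choose $h_L$ to return id at the required key and $1$ at all other keys. ∎

Let $T_1,\dots,T_5$ be parameters, to be used as lookup tables. Say that *stage $k$ is certified* if every $T_l\alpha_kg_k1$ is $(k+10)$-total and
$$D_k=(T_l\alpha_kg_k0)_{l=1}^5$$
is a descriptor of level $k$.

**Lemma 13.** *From an interface $\mathcal J$ one can construct a verifier $\mathrm{Cert}(\mathcal J)$, independent of $k$. If $\mathcal J$ is sound at level $k+10$ and $\Vdash\mathrm{Cert}(\mathcal J)$, then stage $k$ is certified. If $\mathcal J$ is complete at that level, the converse holds.*

*Proof.* Write $m=k+10$, and recall that the structure $V_m$ determines $m$. Put
$$\mathrm{Exact}(i,Y)=\mathrm{Is}(i,Y)\wedge\exists j.\big(\mathrm{Is}(j,Y[1])\wedge\ulcorner i\in V_{m-1}\text{ and }j\text{ is }m\text{-total}\urcorner\big),$$
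where $Y[1]$ is regarded as constant in $r$. Suppose this is provable at a name of $e$. Then $e\in V_{m-1}$, the term $Y[1]$ is $m$-total, and $Y[0]\equiv e$ by Lemma 5. In the complete case, these three conditions give provability at $\nu_e$.

Let $\mathrm{Cert}(\mathcal J)$ be
$$\mathsf{some}\ x,y.\ \exists i,j,i_1,\dots,i_5.\Big(\mathrm{Exact}(i,xr)\wedge\mathrm{Exact}(j,yr)\wedge\bigwedge_l\mathrm{Exact}(i_l,T_l(x0)(y0)r)\wedge\ulcorner P\urcorner\Big).$$
Here $P$ is the NP property that $i,j$ are $\alpha_{m-10},g_{m-10}$ and that $(i_1,\dots,i_5)$ is a descriptor of level $m-10$. Soundness is immediate. For the converse, take $x,y$ to be $m$-relaxations of $\alpha_k,g_k$. ∎

The context will supply only approximations $(a,f)$ to the index $(\alpha_k,g_k)$. These suffice to read the tables. Put
$$\bar a=\lambda t.a\langle t0\rangle,\qquad D(a,f)=(T_l\,\bar a\,f\,0)_{l=1}^5.$$

**Lemma 14.** *Suppose stage $k$ is certified and*
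$$a0\le N_k,\qquad fN_k{\Uparrow}.\tag{4}$$
*Then $D(a,f)\le D_k$ componentwise. Equality holds if also*
$$N_k\le a0,\qquad N_{k+1}\le a1,\qquad fN_{k+1}{\Downarrow}.\tag{5}$$

*Proof.* First, $(\bar a,\alpha_k,\alpha_k)\in R$. Take related $t_i$ and put $r_i=\langle t_i0\rangle$. If $r_2\le r_3$, use (1) and (R2). Otherwise $(r_1,r_2,r_3)=(0,1,0)$. The results are then $(a0,N_{k+1},N_k)$, which are related by (4), (1) and (R2).

Second, $(f,g_k,g_k)\in R$. Take related $v_i$ with $fv_1{\Downarrow}$ and $g_kv_2{\Downarrow}$. By (4), $v_1\not\le N_k$, so $v_1\top^{k+1}{\Downarrow}$. By (2), $g_kv_3{\Downarrow}$. The second result is $0$, so the results are related.

Hence $(T_l\bar af0,\ T_l\alpha_kg_k1,\ T_l\alpha_kg_k0)\in R$, and Lemma 5 gives the upper bound. Under (5), we have $\alpha_k\le\bar a$ and $g_k\le f$, which gives the lower bound. ∎

## 6. A verifier for halting

Use loop variables $a,f$, and define
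$$\begin{aligned}
L(a,f)&=\mathrm{Div}(f(ar))\wedge\Big(\text{let }D=D(a,f)\text{ in }\big[\mathrm{Conv}(g0)\vee\mathsf{some}\ \vec\beta.\mathrm{Cert}(\mathcal I(D)^{+11})\big]\Big),\\
W_k(a',f',t)&=a'1\,0^{k+1};\ f'N_{k+1};\ a't\,0^k,\\
W_{g,z}(a',f',t)&=g(a'1\,0);\ f'(\lambda\_.\lambda\_.z);\ g(a't),\\
C(a,f)&=\text{let }g=T_5\bar af0\text{ in let }z=a0\text{ in }\mathrm{Test}(W_{g,z}).
\end{aligned}$$
In $L$, the let binds the five variables $D=(p,q,A,J,g)$. Note that $W_k(a,f,0){\Downarrow}$ is exactly condition (5), and that $W_{g_k,N_k}$ converges exactly when $W_{k+1}$ does. Set
$$\mathrm{Halt}=\mathsf{some}\ T_1,\dots,T_5,Q.\Big(\big(\mathsf{some}\ \vec\beta.\mathrm{Cert}(\mathcal I_0^{+10})\big)\wedge\mathrm{Loop}(Q,L,C,W_0)\Big).$$
This is a finite flat term, computable from $\mathcal M$, whose only free variables are $h$ and $r$.

**Proposition 15.** *$\Vdash\mathrm{Halt}$ iff $\mathcal M$ halts.*

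*Proof.* **Only if.** Suppose that $h$ proves Halt and $\mathcal M$ does not halt. For large $m$, the hint $\pi_mh$ also proves Halt: convergence is preserved by continuity, and divergence by monotonicity. We may therefore assume that $h$, and hence $T_1$, lies in $V_m$.

We show by induction that, for every $k$, stage $k$ is certified and $\mathrm{Test}(W_k){\Downarrow}$. For $k=0$ this follows from the definition of Halt, Proposition 11 and Lemma 13.

Assume it for $k$. Lemma 8(a) gives related pairs $(a_i,f_i)$ such that $\Vdash L(a_i,f_i)$ for each $i$, $C(a_1,f_1){\Downarrow}$, and $(a_2,f_2)$ satisfies (5). In particular,
$$f_i(a_i1){\Downarrow},\qquad f_i(a_i0){\Uparrow}\qquad(i=1,2,3).$$
We claim that $(a_1,f_1)$ satisfies (4).

- Suppose $a_10\not\le N_k$. Applying (2) to $(a_10,a_21,a_30)$ gives $N_{k+1}\le a_30$. Both $f_1\top$ and $f_2N_{k+1}$ converge, so $f_3N_{k+1}{\Downarrow}$ by (1). This contradicts $f_3(a_30){\Uparrow}$.
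- Suppose $f_1N_k{\Downarrow}$. Let $j\le k$ be greatest with $a_11\top^j{\Downarrow}$. Then $f_1N_j{\Downarrow}$: if $j<k$, this follows from $a_11\le N_j$. Applying (2) to $(a_11,a_20,a_30)$ gives $N_j\le a_30$. The related triple $(N_j,N_{k+1},N_j)$ gives $f_3N_j{\Downarrow}$. This is the same contradiction.

The same argument, applied to three copies of $(a_2,f_2)$, shows that $(a_2,f_2)$ satisfies (4).

By Lemma 14, $D(a_2,f_2)\equiv D_k$. Since $\mathcal M$ does not halt, the last component of $D_k$ is $g_k$, and $g_k0{\Uparrow}$. So the second disjunct in $L(a_2,f_2)$ is provable. By Lemma 12 and Proposition 11, $\mathcal I(D_k)^{+11}$ is sound at level $k+11$. By Lemma 13, stage $k+1$ is certified.

For $(a_1,f_1)$, Lemma 14 gives $T_5\bar a_1f_10\le g_k$, and we also have $a_10\le N_k$. Since $C(a_1,f_1)$ converges, monotonicity gives $\mathrm{Test}(W_{k+1}){\Downarrow}$. This completes the induction.

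It follows that $T_1\alpha_kg_k0N_k\equiv\pi_kN_k\equiv N_k$ for every $k$. But $T_1\in V_m$, so every such result lies in $V_m$. This is false for $k>m$.

**If.** Suppose $\mathcal M$ halts within $d$ steps. For $k\le d$, Lemma 12 gives a descriptor $D_k$ of level $k$ with $\mathcal I(D_k)$ complete. Choose its last component to be $g_k$ for $k<d$, and $1$ for $k=d$.

The family $(\alpha_k,g_k)_{k\le d}$ is readable. Indeed, at $(x,y)=(\alpha_k,g_k)$ and $t\in\Sigma$, the term
$$y\big(\lambda\_^{j+1}.(xt0^{j+1};\top)\big)$$
converges iff $j\ne k$ or $t=1$, so Lemma 6 applies. Choose $T_l$ so that $T_l\alpha_kg_k$ is a $(k+10)$-relaxation of the $l$-th component of $D_k$. Then stages $0,\dots,d$ are certified. In particular, the first conjunct of Halt is provable.

Put $a_k=\lambda t.\lambda\_^{k+1}.(t0;\top)$, so that $a_k0\equiv N_k$ and $a_k1\equiv\top$. The pair $(a_k,g_k)$ satisfies (4) and (5). Hence $D(a_k,g_k)\equiv D_k$, and $g_k(a_kr)$ switches. It follows that $\Vdash L(a_k,g_k)$. For $k<d$ use Proposition 11 and Lemma 13, and for $k=d$ use the first disjunct.

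Let $Q$ list these pairs in increasing order, with their hints, as in Lemma 8(b). For $j\le d$, the term $W_j(a_j,g_j,0)$ converges, as does $W_j(a_k,g_k,1)$ for $k<j$. So $\mathrm{Test}(W_j){\Downarrow}$ for all $j\le d$. This gives $C(a_k,g_k){\Downarrow}$ for $k<d$.

Finally, $C(a_d,g_d)$ is $\mathrm{Test}(W_{1,N_d})$. It converges because $W_{1,N_d}(a_0,g_0,0)$ does. By Lemma 8(b), the Loop conjunct is provable. ∎

## 7. Proof of Theorem 1

Every flat term can be effectively converted into an equivalent *sequential* term:
$$S::=U\mid(\lambda x.S)(yU),\qquad U::=x\mid0\mid\lambda x.S.$$
To do so, name the result of each call and reassociate the lets. Only variables occur as heads, so no $\beta_v$-redex is created. If $0$ is replaced by a normal abstraction, a sequential term becomes a normal form.

**Hardness.** Let $y$ be fresh and put $o=\lambda\_.yy$. Take the sequential form of $\mathrm{Halt}(h,\langle t0\rangle);0$, and replace every $0$ by $o$. Call the result $G$. Define
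$$\mathcal E[\cdot]=\lambda yhe.\big(eo;\ \text{let }t=e(\lambda\_.[\cdot])\text{ in }G\big).$$
Both terms in Theorem 1 are closed and belong to the grammar of normal forms. By the context lemma, they are equivalent iff their bodies are equivalent for all closed values $y,h,e$.

If $yy{\Downarrow}$, the two contents of the hole are equivalent, and so are the bodies.

If $yy{\Uparrow}$, then $o\equiv0$. The argument $\lambda\_.[\cdot]$ is $0$ in the first term and $1$ in the second. If $e0{\Uparrow}$, both bodies diverge. Otherwise they are equivalent to
$$\mathrm{Halt}(h,r);0\qquad\text{and}\qquad\mathrm{Halt}(h,r');0,$$
where $r=\langle e00\rangle\le r'=\langle e10\rangle$. These differ exactly when $r=0$, $r'=1$ and $h$ proves Halt. The choice $y=0$, $e=\lambda x.x$ gives $r=0$ and $r'=1$.

So the two normal forms are inequivalent iff $\Vdash\mathrm{Halt}$. By Proposition 15, this holds iff $\mathcal M$ halts.

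**Membership in $\Pi^0_1$.** By Lemma 4(a), the tables of the $V_n$ are computable. Normal forms are flat, so we may take them to be sequential. By the context lemma we may close them by abstraction.

Given a sequential term $S$ whose free variables are assigned elements of $V_n$, structural recursion decides whether $S$ converges and, if so, computes $\pi_nS$. Variables and $0$ are immediate. For an abstraction, compute the graph of its projection on $V_{n-1}$, or return $0$ if $n=0$. For $(\lambda x.S')(yU)$, look up $yU\equiv y(\pi_nU)$ in the table, and continue with $S'$ if it is defined.

By continuity, closed values $a,b$ are equivalent iff $\pi_na\equiv\pi_nb$ for all $n$. For normal forms this is a $\Pi^0_1$ condition. ∎
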